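\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[A short proof of the hydrodynamic limit]{A short proof of the
hydrodynamic limit of the Kawasaki dynamics with strong, finite-range
interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kwon, Menz and Nam established the hydrodynamic limit of the Kawasaki
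dynamics for a chain of real-valued spins with strong, quadratic,
finite-range interaction. We give a short, self-contained proof of their
theorem, under a weaker assumption on the initial entropy. The process is
compared directly with the weak solution of the limit equation. The
equilibrium estimates are obtained from integration by parts, subadditivity,
and the Gaussian Poincar\'e inequality on a block of fixed size.
\end{abstract}

\maketitle

\section{Introduction}

A hydrodynamic limit describes how a deterministic partial differential
equation emerges from the random motion of a large conservative system. Any
derivation needs some information on the equilibrium states, and for
interacting systems most of the effort tends to go into obtaining it. This
article shows that very little such information is needed for the Kawasaki
dynamics of real-valued spins.

For a Hamiltonian that is a sum of single-site potentials, the limit goes back
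to Fritz~\cite{Fri89}, to Guo, Papanicolaou and Varadhan~\cite{GPV88} and to
Yau~\cite{Yau91}. Rezakhanlou~\cite{Rez90} extended the method
of~\cite{GPV88} to a class of finite-range interactions. Grunewald, Otto,
Villani and Westdickenberg~\cite{GOVW09} introduced the two-scale approach,
which gives mean-square convergence in~$H^{-1}$, uniformly on bounded time
intervals. For rates of convergence in the absence of interaction,
see~\cite{DMOW18,MM22}.

We consider the model of Kwon, Menz and Nam~\cite{KMN20}. Its single-site
potential need not be convex, and its quadratic interaction need not be small.
The proof in~\cite{KMN20} follows the two-scale approach. It requires a
logarithmic Sobolev inequality that is uniform in the number and the size of
the blocks, and the uniform strict convexity of a multi-block coarse-grained
Hamiltonian. It also draws on a series of earlier articles, beginning
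with~\cite{KM18}, for decay of correlations, equivalence of ensembles and a
local Cram\'er theorem. Finally, it passes from a mesoscopic evolution to the
limit equation by compactness.

The proof below uses none of these ingredients, and no two-block estimate. We
differentiate the squared $H^{-1}$ distance between the process and a
discretization of the macroscopic solution, and we average over blocks of
size~$K$. The leading term has the right sign as soon as the limiting free
energy~$\varphi$ is convex. The other terms vanish when the system size~$N$
tends to infinity first and~$K$ afterwards. Three points have to be addressed.

The first is the free energy. Integration by parts shows that the mean vector
of a canonical ensemble solves a diagonally dominant linear system. This
bounds the mean of every spin, under any boundary condition. The bound yields
subadditivity, hence the existence and convexity of~$\varphi$. An upper bound
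on second derivatives comes from translating all spins by the same amount.
Together these facts show that~$\varphi$ is differentiable and that the
derivatives of the finite-volume free energies converge to~$\varphi'$.

The second is local equilibrium. We condition on all spins outside a single
block, so that the interaction with the rest of the chain becomes an external
field. Since~$K$ is fixed as $N\to\infty$, a Poincar\'e constant that grows
exponentially in~$K$ does no harm. Since the nonlinear part of the force is
bounded, nothing stronger than a Poincar\'e inequality is needed. We use all
translates of the block, which lets us control the external fields by the
$\ell^2$ norm of the configuration.

The third is the low regularity of the macroscopic solution. Suitable local
averages of a weak solution satisfy a discrete conservation law exactly. We
compare the process with these averages, and so need neither regularity theory
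nor an intermediate evolution.

Several of the tools are borrowed. The functional that we differentiate, and
the cancellation of its It\^o correction by an integration by parts, are those
of~\cite[Theorem~8]{GOVW09}. Closing an energy estimate by local equilibrium
and monotonicity is the strategy of Funaki and Spohn~\cite{FS97} for interface
models; see also~\cite{CY92}. That work relies on a classification of
infinite-volume Gibbs measures, and its extension to non-convex potentials
in~\cite{DNV17} assumes one. The use of entropy production in a one-block
estimate, with the above order of limits, is due to~\cite{GPV88}.
Subadditivity and the convergence of derivatives of convex functions are
classical in statistical mechanics (cf.~\cite{Rue69}). Our contribution is the
combination described above, which makes the fine analysis of the canonical
ensemble unnecessary.

The argument leaves some questions untouched:
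\begin{itemize}
\item We do not recover the uniform logarithmic Sobolev inequality or the
strict convexity of~\cite{KMN20}, which are of independent interest.
Like~\cite{KMN20}, we prove no rate. Can a polynomial rate be obtained without
these tools?
\item We use that the force is a bounded perturbation of a linear map. Is
there an equally short proof for super-quadratic potentials?
\end{itemize}

Section~\ref{s_setting} contains the model and the theorem. In
Section~\ref{s_blocks} we state the two key ingredients and prove the first,
which concerns the free energy. The second, a one-block estimate, is proved in
Section~\ref{s_one_block}. The theorem is deduced in Section~\ref{s_hydro}.
Three standard facts are proved in the appendix.

\section*{Conventions and Notation}

\begin{itemize}
\item We write $[n]=\{1,\dots,n\}$ and $\one=(1,\dots,1)$. The Euclidean
product is $x\cdot y$, and $|x|$, $|x|_1$, $|x|_\infty$ are the $\ell^2$,
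$\ell^1$, $\ell^\infty$ norms.
\item On $\R^N$ we also use $\langle x,y\rangle=\frac1N\,x\cdot y$ and
$\|x\|^2=\langle x,x\rangle$.
\item Functions of one real variable act on vectors coordinatewise.
\item Constants $C$ depend only on the data $\psi_b,h,R,\delta$ of the model,
and $\alpha\lesssim\beta$ stands for $\alpha\le C\beta$. Constants $C_K$ may
also depend on~$K$. Constants $C_*$ may depend on the model, the time
horizon~$T$ and the solution~$\zeta$, but not on $K$ or~$N$.
\item $\mathcal L^k$ is the Hausdorff measure of dimension~$k$, and
$\T=\R/\mathbb Z$.
\item $\nabla H$ is always the full Euclidean gradient. For a function defined
only on a hyperplane, $\nabla$ is the tangential gradient.
\end{itemize}

\section{Setting and main result}\label{s_setting}

\subsection{The model}

The Hamiltonian of a chain of $n$ spins is
\[
H_n(x)=\frac12\,x\cdot Mx+\sum_{i=1}^n\psi_b(x_i),\qquad x\in\R^n .
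\]
The assumptions are those of~\cite{KMN20}:
\begin{itemize}
\item $|\psi_b|_\infty+|\psi_b'|_\infty+|\psi_b''|_\infty<\infty$.
\item $M_{ii}=1$ and $M_{ij}=h(|i-j|)$ for $i\ne j$, where $h(k)=0$ for $k>R$.
\item $2\sum_{k=1}^R|h(k)|\le1-\delta$ for some $\delta>0$.
\end{itemize}
The size of the matrix $M$ will be clear from the context. Diagonal dominance
gives
\begin{equation}\label{e_M}
\delta\Id\le M\le2\Id
\qquad\text{and}\qquad
|M^{-1}v|_\infty\le\delta^{-1}|v|_\infty .
\end{equation}
For the second bound, note that $|(Mu)_i|\ge\delta|u|_\infty$ at an index $i$
where $|u_i|$ is maximal. Apart from the first $R$ and the last $R$, all rows
of $M$ have the sum
\[
a:=1+2\sum_{k=1}^Rh(k)\in[\delta,2].
\]
The canonical ensemble with mean spin $p$ is the probability measure
\[
\mu_{n,p}(dx)=\frac1Z\,e^{-H_n(x)}\,\mathcal L^{n-1}(dx)
\qquad\text{on}\qquad
X_{n,p}=\Big\{x\in\R^n:\ \frac1n\sum_{i=1}^nx_i=p\Big\}.
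\]

\subsection{Hydrodynamic limit of the Kawasaki dynamics}

Fix $m\in\R$ and abbreviate $H=H_N$ and $\mu=\mu_{N,m}$. Let
$(Ax)_i=N^2(2x_i-x_{i-1}-x_{i+1})$, with indices modulo~$N$. The Kawasaki
dynamics is the diffusion
\[
dX(t)=-A\nabla H(X(t))\,dt+\sqrt{2A}\,dB(t)
\]
on $X_{N,m}$, driven by a standard Brownian motion $B$ in~$\R^N$. Its drift is
globally Lipschitz, and it is reversible with respect to~$\mu$. We denote the
law of $X(t)$ by $f(t)\mu$, so that
\begin{equation}\label{e_kawasaki}
\partial_t(f\mu)=\nabla\cdot(A\nabla f\,\mu),\qquad f(0)=f_0 .
\end{equation}

For $x\in\R^N$, let $\bar x$ be the function on $\T$ that equals $x_i$ on
$I_i=(\frac{i-1}N,\frac iN]$. Thus $\|\bar x\|_{L^2}=\|x\|$. If $u$ has mean
zero on~$\T$, then $\|u\|_{H^{-1}}$ is the $L^2$ norm of its mean-zero
primitive. The Hilbert space $H^{-1}$ is the completion of the mean-zero
$L^2$ functions in this norm.

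The limit equation is
\begin{equation}\label{e_pde}
\partial_t\zeta=\partial_\theta^2\,\varphi'(\zeta),\qquad\zeta(0)=\zeta_0,
\end{equation}
where
\begin{equation}\label{e_phi}
\varphi(p):=\lim_{n\to\infty}-\frac1n\log\int_{X_{n,p}}e^{-H_n(x)}\,
\mathcal L^{n-1}(dx).
\end{equation}
A weak solution on $[0,T]$ is a function $\zeta\in L^\infty_t(L^2_\theta)$ of
constant mean, with $\zeta(0)=\zeta_0$,
$\partial_t\zeta\in L^2_t(H^{-1}_\theta)$ and
$\varphi'(\zeta)\in L^2_t(L^2_\theta)$, such that for almost every~$t$
\begin{equation}\label{e_weak}
\langle\xi,\partial_t\zeta\rangle_{H^{-1}}
=-\int_\T\xi\,\varphi'(\zeta)\,d\theta
\qquad\text{for all $\xi\in L^2(\T)$ of mean zero.}
\end{equation}

\begin{theorem}\label{t_main}
Let $\zeta_0\in L^2(\T)$ have mean~$m$. For each $N$, let $f$ be given
by~\eqref{e_kawasaki}, and suppose that as $N\to\infty$
\begin{equation}\label{e_initial}
\frac1{N^3}\int f_0\log f_0\,d\mu\to0
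\qquad\text{and}\qquad
\int\|\bar x-\zeta_0\|_{H^{-1}}^2\,f_0(x)\,\mu(dx)\to0 .
\end{equation}
Then for every $T>0$ the unique weak solution $\zeta$ of~\eqref{e_pde}
satisfies
\[
\lim_{N\to\infty}\ \sup_{0\le t\le T}\
\int\|\bar x-\zeta(t)\|_{H^{-1}}^2\,f(t,x)\,\mu(dx)=0 .
\]
\end{theorem}

We prove Theorem~\ref{t_main} in Section~\ref{s_hydro}.

\begin{remark}
Theorem~\ref{t_main} contains~\cite[Theorem~2.1]{KMN20}, where the initial
entropy is assumed to be $O(N)$. The existence and differentiability
of~$\varphi$ are part of Proposition~\ref{p_free}. The existence and
uniqueness of~$\zeta$ are shown in Lemma~\ref{l_pde}.
\end{remark}

\section{Block averages}\label{s_blocks}

Let $K\ge2$ and $N\ge K^2$. For $i\in[N]$, let $B_i\subset[N]$ be the block
$\{i,\dots,i+K-1\}$, taken modulo~$N$. Define the moving average
$P:\R^N\to\R^N$ by
\[
(Px)_i=\frac1K\sum_{j\in B_i}x_j .
\]
As an average of cyclic shifts, $P$ is a contraction, and
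$P\one=P^\top\one=\one$. Let $\F_i$ be the $\sigma$-algebra on $X_{N,m}$
generated by the spins outside~$B_i$. Because the total spin is fixed,
$(Px)_i$ is $\F_i$-measurable.

\subsection{Key ingredients: free energy and one-block estimate}

Conditioning on $\F_i$ creates an external field in the block. For $p\in\R$
and $s\in\R^n$ we therefore set
\[
F_n(p,s):=-\log\Big(\frac1{\sqrt n}\int_{X_{n,p}}e^{-H_n(x)-s\cdot x}\,
\mathcal L^{n-1}(dx)\Big),\qquad F_n(p):=F_n(p,0).
\]
The factor $1/\sqrt n$ turns $\mathcal L^{n-1}$ into $dx_1\cdots dx_{n-1}$. It
does not affect the limit~\eqref{e_phi}. Let $\mu^s_{n,p}$ be the probability
measure on $X_{n,p}$ with density proportional to $e^{-H_n(x)-s\cdot x}$, and
let
\[
g_n(p,s):=\int\frac1n\sum_{i=1}^n\psi_b'(x_i)\,\mu^s_{n,p}(dx).
\]
The first ingredient identifies the limit of~$g_n$.

\begin{proposition}\label{p_free}
The limit $\varphi(p)=\lim_nF_n(p)/n$ exists and is finite. The function
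$\varphi$ is convex and has a Lipschitz derivative. The function
$g(p):=\varphi'(p)-ap$ satisfies $|g|\le|\psi_b'|_\infty$, and
\begin{equation}\label{e_eps}
\varepsilon_n:=\sup_{p\in\R,\ s\in\R^n}\frac{|g_n(p,s)-g(p)|}{1+|p|+|s|_1}
\longrightarrow0\qquad\text{as }n\to\infty .
\end{equation}
\end{proposition}

The second ingredient concerns measures out of equilibrium. The derivative
$D_j=\partial_{j+1}-\partial_j$, with $j$ taken modulo~$N$, is tangent to
$X_{N,m}$. For a probability density $f$ with respect to~$\mu$, put
\[
\D(f):=\frac1N\sum_{j=1}^N\int\big(D_j\sqrt f\,\big)^2\,d\mu ,
\]
with $\D(f)=\infty$ if $\sqrt f\notin H^1(\mu)$. We write $\E_f$ for
expectation under~$f\mu$. We call $f$ \emph{admissible} if $\D(f)$ and
$\E_f\|x\|^2$ are finite.

\begin{proposition}[One-block estimate]\label{p_block}
Let $f$ be admissible, and define the random vector $r\in\R^N$ by
\begin{equation}\label{e_r}
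r_i:=\E_f\big[(P\nabla H(x))_i\,\big|\,\F_i\big]-\varphi'\big((Px)_i\big).
\end{equation}
Then
\[
\E_f\|r\|^2\le C\Big(\varepsilon_K^2+\frac1K\Big)\big(1+\E_f\|x\|^2\big)
+C_K\,\D(f).
\]
\end{proposition}

Proposition~\ref{p_block} is proved in Section~\ref{s_one_block}. We now turn
to Proposition~\ref{p_free}, starting with a bound on first moments.

\subsection{Moment estimate}

Set $\lambda_n(p,s):=\frac1n\partial_pF_n(p,s)$.

\begin{lemma}\label{l_moment}
Let $u=\int x\,\mu^s_{n,p}(dx)=\nabla_sF_n(p,s)$. For all $n$, $p$ and $s$,
\begin{align}
|\lambda_n(p,s)|+|u|_\infty&\lesssim1+|p|+|s|_1,\label{e_moment}\\
|\lambda_n(p,s)-ap-g_n(p,s)|&\lesssim\frac{1+|p|+|s|_1}n.\label{e_lambda}
\end{align}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l_moment}]
Write $\lambda=\lambda_n(p,s)$. Substituting $x=p\one+\xi$ with
$\xi\in X_{n,0}$ and differentiating in~$p$, we see that $\lambda$ is the
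average over $i$ of the numbers $\int(\partial_iH_n+s_i)\,d\mu^s_{n,p}$.
Integration by parts in the tangent directions $e_i-e_j$ shows that these
numbers are all equal. Hence
\begin{equation}\label{e_linear}
Mu+c=\lambda\one,\qquad\text{where }c:=s+\int\psi_b'(x)\,\mu^s_{n,p}(dx).
\end{equation}
Apply $M^{-1}$ and average the coordinates. Since $u\in X_{n,p}$, this gives
\[
\lambda\,\frac{\one\cdot M^{-1}\one}n=p+\frac{\one\cdot M^{-1}c}n .
\]
By~\eqref{e_M} we obtain first $|\lambda|\le2(|p|+|c|_\infty/\delta)$ and then
$|u|_\infty\le(|\lambda|+|c|_\infty)/\delta$. As
$|c|_\infty\le|s|_1+|\psi_b'|_\infty$, this proves~\eqref{e_moment}.

Averaging the coordinates of~\eqref{e_linear} itself gives
\[
\lambda-ap-g_n(p,s)=\frac1n(M\one-a\one)\cdot u+\frac1n\,\one\cdot s .
\]
The vector $M\one-a\one$ has at most $2R$ nonzero entries, each of modulus at
most~$1$. So~\eqref{e_lambda} follows from~\eqref{e_moment}.
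\end{proof}

\subsection{Convergence of the free energy}

\begin{proof}[Proof of Proposition~\ref{p_free}]
\textbf{Step 1.} Existence of the limit. We claim that for $n,k\ge1$ and
$p,q\in\R$,
\begin{equation}\label{e_subadd}
F_{n+k}\Big(\frac{np+kq}{n+k}\Big)\le F_n(p)+F_k(q)+C(1+p^2+q^2).
\end{equation}
Write $H_{n+k}(x,y)=H_n(x)+H_k(y)+W(x,y)$. Here $W$ is a sum of at most $R^2$
terms $M_{i,n+j}\,x_iy_j$. Integrating first at a fixed value of
$v=\sum_ix_i-np$, we get
\[
e^{-F_{n+k}\left(\frac{np+kq}{n+k}\right)}
=\int_\R e^{-F_n(p+\frac vn)-F_k(q-\frac vk)}
\Big(\int e^{-W}\,d\big(\mu_{n,p+\frac vn}\otimes\mu_{k,q-\frac vk}\big)\Big)
\,dv .
\]
Restrict the outer integral to $v\in[0,1]$. There the bound on $\lambda_n$
in~\eqref{e_moment} gives
\[
F_n(p+\tfrac vn)+F_k(q-\tfrac vk)\le F_n(p)+F_k(q)+C(1+|p|+|q|).
\]
Under the product measure, the mean of $W$ involves only first moments.
By~\eqref{e_moment} and Jensen's inequality, the inner integral is therefore
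at least $e^{-C(1+|p|)(1+|q|)}$. This proves~\eqref{e_subadd}.

Taking $q=p$ shows that the sequence $F_n(p)+C(1+2p^2)$ is subadditive.
Moreover $F_n(p)\ge-Cn$, because
$H_n(x)\ge\frac\delta2|x|^2-n|\psi_b|_\infty$. By Fekete's lemma, $F_n(p)/n$
has a finite limit~$\varphi(p)$.

\medskip
\textbf{Step 2.} Convexity and differentiability. Let
$L=2+|\psi_b''|_\infty$. For fixed $\xi\in X_{n,0}$, the function
\[
p\mapsto\tfrac{nL}2p^2-H_n(p\one+\xi)-s\cdot(p\one+\xi)
\]
is convex. By H\"older's inequality, an integral of log-convex functions is
log-convex. Hence $\frac L2p^2-\frac1nF_n(p,s)$ is convex in~$p$, that is,
\begin{equation}\label{e_semi}
\frac1nF_n(p+q,s)-\frac1nF_n(p,s)\le\lambda_n(p,s)\,q+\frac L2q^2
\qquad\text{for all }p,q\in\R .
\end{equation}
In the limit, $\frac L2p^2-\varphi(p)$ is convex, so $\varphi$ is continuous.
By~\eqref{e_subadd} with $k=n$, the function $\varphi$ is midpoint convex, and
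thus convex. The two convex functions $\varphi$ and $\frac L2p^2-\varphi$ have
a smooth sum, so neither has a corner. Thus $\varphi$ is differentiable. Both
$\varphi'(p)$ and $Lp-\varphi'(p)$ are nondecreasing, so $\varphi'$ is
$L$-Lipschitz.

\medskip
\textbf{Step 3.} Convergence of $g_n$. Suppose that, along some subsequence,
$p_n\to p$ and the fields $s^n\in\R^n$ have bounded $\ell^1$ norm. We claim
that along this subsequence
\begin{equation}\label{e_gn}
g_n(p_n,s^n)\to g(p).
\end{equation}
The estimate~\eqref{e_moment} controls the derivatives of $F_n$ in both $p$
and~$s$. For each fixed~$q$ it gives
\[
F_n(p_n+q,s^n)-F_n(p+q,0)=O\big(n|p_n-p|+|s^n|_1\big)=o(n).
\]
It also shows that the sequence $\lambda_n(p_n,s^n)$ is bounded.
By~\eqref{e_semi}, any limit point $\lambda$ of this sequence satisfies
\[
\varphi(p+q)-\varphi(p)\le\lambda q+\frac L2q^2\qquad\text{for all }q\in\R .
\]
Letting $q\to0$ from both sides gives $\lambda=\varphi'(p)$.
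Now~\eqref{e_gn} follows from~\eqref{e_lambda}.

Since $|g_n|\le|\psi_b'|_\infty$, the choice $p_n=p$, $s^n=0$ yields
$|g|\le|\psi_b'|_\infty$. If~\eqref{e_eps} failed, the quotient there would
stay above a positive constant along some subsequence $(p_n,s^n)$. Its
numerator is bounded, so $p_n$ and $|s^n|_1$ would be bounded. Along a further
subsequence $p_n$ would converge, contradicting~\eqref{e_gn} and the
continuity of~$g$.
\end{proof}

\section{One-block estimate: proof of Proposition~\ref{p_block}}
\label{s_one_block}

We need a Poincar\'e inequality on one block. The dependence of its constant
on $K$ is irrelevant.

\begin{lemma}\label{l_poincare}
For all $p\in\R$ and $s\in\R^K$, the measure $\nu=\mu^s_{K,p}$ satisfies
\[
\var_\nu(u)\le C_K\sum_{j=1}^{K-1}\int(D_ju)^2\,d\nu
\qquad\text{for all }u\in H^1(\nu).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l_poincare}]
We use the perturbation argument of Holley and Stroock~\cite{HS87}. Let
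$\gamma$ be the Gaussian measure on $X_{K,p}$ with density proportional to
$e^{-\frac12x\cdot Mx-s\cdot x}$. By~\eqref{e_M} its covariance is at most
$\delta^{-1}\Id$. The Gaussian Poincar\'e inequality
(see~\cite[Section~4.1]{BGL14}) therefore reads
$\var_\gamma(u)\le\delta^{-1}\int|\nabla u|^2d\gamma$. The supremum and the
infimum of $d\nu/d\gamma$ have ratio at most $e^{2K|\psi_b|_\infty}$. Since
$\var_\nu(u)=\inf_c\int(u-c)^2d\nu$, it follows that
\[
\var_\nu(u)\le\delta^{-1}e^{2K|\psi_b|_\infty}\int|\nabla u|^2\,d\nu .
\]
The coordinates of the tangential gradient $\nabla u$ sum to zero, so each has
modulus at most $\sum_{j<K}|D_ju|$. Hence
$|\nabla u|^2\le K^2\sum_{j<K}(D_ju)^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p_block}]
Set $G_i:=(P\psi_b'(x))_i$, $p_i:=(Px)_i$ and $U:=P(M-a\Id)$. Since
$\nabla H(x)=Mx+\psi_b'(x)$ and $p_i$ is $\F_i$-measurable,
\begin{equation}\label{e_split}
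r_i=\E_f[(Ux)_i\mid\F_i]+\big(\E_f[G_i\mid\F_i]-g(p_i)\big).
\end{equation}

\textbf{Step 1.} The linear part. The entries
\[
U_{ij}=\frac1K\Big(\sum_{k\in B_i}M_{kj}-a\,1_{\{j\in B_i\}}\Big)
\]
have modulus at most $4/K$. They vanish if the integer interval
$\{j-R,\dots,j+R\}$ is contained in $B_i$ or disjoint from it. As a subset of
$\mathbb Z$, the block $B_i$ consists of at most two intervals. So $U$ has at
most $8R$ nonzero entries in each row, and at most $K+2R$ in each column. The
Cauchy--Schwarz inequality gives $\|Ux\|^2\lesssim\|x\|^2/K$. By Jensen's
inequality, the first term in~\eqref{e_split} contributes at most
$CK^{-1}\E_f\|x\|^2$ to $\E_f\|r\|^2$.

\medskip
\textbf{Step 2.} The bounded part. The second term in~\eqref{e_split} has
modulus at most $2|\psi_b'|_\infty$. The $K-1$ blocks that wrap around
therefore contribute at most $CK/N\le C/K$.

Now let $i\le N-K+1$. Under $\mu$, the conditional law of the spins in $B_i$
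given $\F_i$ is $\nu=\mu^{s^i}_{K,p_i}$, with the field
\[
s^i_j=\sum_{k\notin B_i}M_{jk}x_k,\qquad j\in B_i .
\]
Under $f\mu$ the conditional law is $\rho\nu$, where $\rho=f/\int f\,d\nu$.
By the Cauchy--Schwarz inequality,
\[
\Big(\int|\rho-1|\,d\nu\Big)^2
\le\int(\sqrt\rho-1)^2d\nu\int(\sqrt\rho+1)^2d\nu
=4\var_\nu(\sqrt\rho\,).
\]
Since $\int G_i\,d\nu=g_K(p_i,s^i)$ and $|G_i|\le|\psi_b'|_\infty$, we obtain
\[
\big(\E_f[G_i\mid\F_i]-g_K(p_i,s^i)\big)^2
\le4|\psi_b'|_\infty^2\,\frac{\var_\nu(\sqrt f\,)}{\int f\,d\nu}.
\]
The denominator is the density of $f\mu$ with respect to $\mu$ on~$\F_i$.
Taking expectations and applying Lemma~\ref{l_poincare} thus gives
\begin{equation}\label{e_local}
\E_f\Big[\big(\E_f[G_i\mid\F_i]-g_K(p_i,s^i)\big)^2\Big]
\le C_K\sum_{j=i}^{i+K-2}\int\big(D_j\sqrt f\,\big)^2d\mu .
\end{equation}
Summed over $i$ and divided by $N$, the right-hand side is at most
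$C_K\D(f)$.

It remains to replace $g_K(p_i,s^i)$ by $g(p_i)$. We have
$|s^i|_1\le\sum_k|x_k|$, where $k$ runs over the at most $2R$ sites outside
$B_i$ within distance $R$ of it. Each site occurs for at most $2R$ values
of~$i$. Together with $\|Px\|\le\|x\|$ and~\eqref{e_eps}, this yields
\[
\frac1N\sum_{i\le N-K+1}\big(g_K(p_i,s^i)-g(p_i)\big)^2
\le\frac{\varepsilon_K^2}N\sum_{i\le N-K+1}\big(1+|p_i|+|s^i|_1\big)^2
\lesssim\varepsilon_K^2\big(1+\|x\|^2\big).
\]
Adding the contributions proves the proposition.
\end{proof}

\section{Hydrodynamic limit: proof of Theorem~\ref{t_main}}\label{s_hydro}

The proof is an energy estimate based on two lemmas. The first is a substitute
for the monotonicity of $\nabla H$, which fails when $H$ is not convex. The
constant $1$ on its left-hand side will absorb the It\^o correction.

\begin{lemma}\label{l_monotone}
Let $f$ be admissible and let $r$ be given by~\eqref{e_r}. For all
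$z,w\in\R^N$,
\begin{multline*}
1-\E_f\langle x-z,\nabla H(x)-w\rangle\\
\le\frac1K+\big(\E_f\|x-z\|^2\big)^{\frac12}
\Big(2K\,\D(f)^{\frac12}+\big(\E_f\|r\|^2\big)^{\frac12}
+\|P^\top\varphi'(Pz)-w\|\Big).
\end{multline*}
\end{lemma}

The second transfers the weak solution to the lattice.

\begin{lemma}\label{l_discrete}
For each $N\ge4$ there are an absolutely continuous path
$z:[0,T]\to X_{N,m}$ and a measurable path $w:[0,T]\to\R^N$ such that
$\dot z=-Aw$ almost everywhere and
\begin{equation}\label{e_zw}
\|z(t)\|+\|w(t)\|\le C_*,\qquad
\|\bar z(t)-\zeta(t)\|_{H^{-1}}\le\frac{C_*}N
\qquad\text{for all }t\in[0,T].
\end{equation}
Moreover, for every fixed $K$,
\begin{equation}\label{e_consistent}
\lim_{N\to\infty}\int_0^T\|P^\top\varphi'(Pz)-w\|^2\,dt=0 .
\end{equation}
\end{lemma}

These lemmas are proved in Sections~\ref{s_monotone} and~\ref{s_discrete}. We
also use two standard facts, proved in Lemmas~\ref{l_entropy}
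and~\ref{l_norms}. The first is the entropy production bound
\begin{equation}\label{e_entropy}
\int_0^T\D(f(t))\,dt\le\frac1{4N^3}\int f_0\log f_0\,d\mu .
\end{equation}
The second, in which $A^{-1}$ denotes the inverse of $A$ on $X_{N,0}$, is
\begin{equation}\label{e_norms}
\|\bar v\|_{H^{-1}}^2\le\langle v,A^{-1}v\rangle\le3\|\bar v\|_{H^{-1}}^2
\qquad\text{for }v\in X_{N,0}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t_main}]
Take $z$ and $w$ from Lemma~\ref{l_discrete} and set
\[
\Theta(t):=\frac12\,\E_{f(t)}\big\langle x-z(t),A^{-1}(x-z(t))\big\rangle .
\]
By~\eqref{e_zw} and~\eqref{e_norms}, it suffices to show that
$\sup_{t\le T}\Theta(t)\to0$. The same two estimates and~\eqref{e_initial}
give $\Theta(0)\to0$. Let $N$ be so large that $\Theta(0)\le1$. Then $X(0)$
has a finite second moment. As the drift is Lipschitz, the second moment of
$X(t)$ is bounded on $[0,T]$ for each such~$N$.

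The process $X-z$ takes values in $X_{N,0}$ and satisfies
\[
d(X-z)=-A(\nabla H(X)-w)\,dt+\sqrt{2A}\,dB .
\]
It\^o's formula therefore gives
\begin{equation}\label{e_ito}
\Theta(t)=\Theta(0)+\int_0^t
\Big(\frac{N-1}N-\E_f\langle x-z,\nabla H(x)-w\rangle\Big)\,dt',
\end{equation}
where $f$, $z$ and $w$ are evaluated at time~$t'$.

We use this identity twice. First, \eqref{e_M} and~\eqref{e_zw} imply
\[
\langle x-z,\nabla H(x)-w\rangle\ge\frac\delta2\|x\|^2-C_* .
\]
Since $\Theta(T)\ge0$, the identity~\eqref{e_ito} yields the a priori bound
\begin{equation}\label{e_apriori}
\int_0^T\E_{f(t)}\|x\|^2\,dt\le C_* .
\end{equation}

Second, fix $K\ge2$. For large $N$, the density $f(t)$ is admissible for
almost every~$t$, by~\eqref{e_entropy}. Insert Lemma~\ref{l_monotone}
into~\eqref{e_ito} and apply the Cauchy--Schwarz inequality in time. With
Proposition~\ref{p_block}, \eqref{e_zw} and~\eqref{e_apriori}, we find
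\begin{multline*}
\sup_{t\le T}\Theta(t)\le\Theta(0)+\frac TK\\
+C_*\Big(\varepsilon_K^2+\frac1K+C_K\int_0^T\D(f)\,dt
+\int_0^T\|P^\top\varphi'(Pz)-w\|^2\,dt\Big)^{\frac12}.
\end{multline*}
As $N\to\infty$, the first integral vanishes by~\eqref{e_entropy}
and~\eqref{e_initial}, and the second by~\eqref{e_consistent}. Hence
\[
\limsup_{N\to\infty}\ \sup_{t\le T}\Theta(t)
\le\frac TK+C_*\Big(\varepsilon_K^2+\frac1K\Big)^{\frac12}.
\]
By Proposition~\ref{p_free}, the right-hand side tends to zero as
$K\to\infty$.
\end{proof}

\subsection{Proof of Lemma~\ref{l_monotone}}\label{s_monotone}

Let $Q:=\Id-P^\top P$, and decompose
\begin{align*}
\langle x-z,\nabla H(x)-w\rangle
&=\langle Q(x-z),\nabla H(x)\rangle
 +\langle P(x-z),P\nabla H(x)-\varphi'(Px)\rangle\\
&\quad+\langle Px-Pz,\varphi'(Px)-\varphi'(Pz)\rangle
 +\langle x-z,P^\top\varphi'(Pz)-w\rangle\\
&=:J_1+J_2+J_3+J_4 .
\end{align*}
Write $\sigma:=(\E_f\|x-z\|^2)^{1/2}$. Since $\varphi$ is convex, $J_3\ge0$.
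By the Cauchy--Schwarz inequality,
$\E_fJ_4\ge-\sigma\|P^\top\varphi'(Pz)-w\|$. Since $(P(x-z))_i$ is
$\F_i$-measurable,
\[
\E_fJ_2=\E_f\langle P(x-z),r\rangle\ge-\sigma\big(\E_f\|r\|^2\big)^{\frac12}.
\]

We treat $J_1$ by integration by parts. The matrix $Q$ is symmetric and
$Q\one=0$. So the vector field $x\mapsto Q(x-z)$ is tangent to $X_{N,m}$, and
its divergence there is $\tr Q=N-N/K$. Because $f$ is admissible, the field
$fe^{-H}Q(x-z)$ belongs to $W^{1,1}(X_{N,m})$, and its divergence integrates
to zero. This means that
\[
\E_fJ_1=1-\frac1K+2\int\big\langle x-z,Q\nabla\sqrt f\,\big\rangle\sqrt f\,d\mu .
\]
The matrix $P^\top P$ is an average of cyclic shifts by fewer than $K$ sites.
Hence $|Qv|^2\le K^2\sum_{j=1}^N(v_{j+1}-v_j)^2$ for every $v\in\R^N$, and
therefore
\[
\E_fJ_1\ge1-\frac1K-2K\sigma\,\D(f)^{\frac12}.
\]
The four bounds add up to the claim. \qed

\subsection{Proof of Lemma~\ref{l_discrete}}\label{s_discrete}

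Let $(\pi u)_i:=N\int_{I_i}u\,d\theta$ denote the cell averages of
$u\in L^2(\T)$. Let $\tau(\theta):=N(1-N|\theta|)_+$ for $|\theta|\le\frac12$,
which is an even probability density on~$\T$. Define
\[
z:=\pi(\tau*\zeta),\qquad w:=\pi\big(\varphi'(\zeta)\big).
\]
Then $z\in X_{N,m}$, and $z_i=\int\chi_i\,\zeta\,d\theta$ with
$\chi_i:=N\tau*1_{I_i}$. As a distribution,
$\tau''=N^2(\delta_{-1/N}-2\delta_0+\delta_{1/N})$, so
\[
\chi_i''=N^3\big(1_{I_{i-1}}-2\cdot1_{I_i}+1_{I_{i+1}}\big)\in L^2(\T).
\]
We have $z_i-m=\langle-\chi_i'',\zeta-m\rangle_{H^{-1}}$. Thus $z$ is
absolutely continuous, and~\eqref{e_weak} with $\xi=-\chi_i''$ gives
\[
\dot z_i=\int_\T\chi_i''\,\varphi'(\zeta)\,d\theta=-(Aw)_i .
\]

The maps $u\mapsto\tau*u$ and $u\mapsto\overline{\pi u}$ are self-adjoint
contractions of $L^2(\T)$. Each moves a function $u\in H^1(\T)$ by at most
$\|u'\|_{L^2}/N$ in~$L^2$. By duality,
$\|\bar z-\zeta\|_{H^{-1}}\le2\|\zeta\|_{L^2}/N$. This proves~\eqref{e_zw},
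because $\varphi'$ is Lipschitz and $\sup_{t\le T}\|\zeta(t)\|_{L^2}$ is
finite (Lemma~\ref{l_pde}).

On step functions, $P$ and $P^\top$ act as
$u\mapsto\frac1K\sum_{j=0}^{K-1}u(\cdot\pm j/N)$. For fixed~$K$, these two
maps and the two maps above are contractions of $L^2(\T)$ that converge
strongly to the identity as $N\to\infty$. The map $u\mapsto\varphi'(u)$ is
continuous on $L^2(\T)$. So for each~$t$, the step functions of
$P^\top\varphi'(Pz(t))$ and of $w(t)$ both converge to $\varphi'(\zeta(t))$
in~$L^2$. Their norms are at most~$C_*$, and~\eqref{e_consistent} follows by
dominated convergence. \qed

\appendix

\section{Standard facts on the dynamics and the limit equation}

\begin{lemma}\label{l_entropy}
The entropy production bound~\eqref{e_entropy} holds.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l_entropy}]
By reversibility, $f(t)$ is the image of $f_0$ under the symmetric Markov
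semigroup with Dirichlet form
$\mathcal E(u,v)=\int\nabla u\cdot A\nabla v\,d\mu$ on $H^1(\mu)$. If $f_0$
lies between two positive constants, then so does $f(t)$, and for $t>0$
\[
\frac d{dt}\int f\log f\,d\mu=-\mathcal E(f,\log f)
=-4\,\mathcal E(\sqrt f,\sqrt f\,)=-4N^3\D(f).
\]
Since the entropy is nonnegative, integration gives~\eqref{e_entropy}.

For general $f_0$, apply this to the normalization $f_0^k$ of
$\min\{k,\max\{f_0,1/k\}\}$. As $k\to\infty$, the entropy of $f_0^k$ converges
to that of $f_0$, and $f_0^k\to f_0$ in $L^1(\mu)$. The semigroup contracts
$L^1(\mu)$, so $\sqrt{f^k(t)}\to\sqrt{f(t)}$ in $L^2(\mu)$ for every~$t$. The
lower semicontinuity of $\mathcal E$ and Fatou's lemma finish the proof.
\end{proof}

\begin{lemma}\label{l_norms}
The comparison of norms~\eqref{e_norms} holds.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l_norms}]
The mean-zero primitive of $\bar v$ is affine on each~$I_i$. Its values
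$\omega_i$ at the points $i/N$ therefore form a vector $\omega\in X_{N,0}$,
and $v=S\omega$, where $(S\omega)_i=N(\omega_i-\omega_{i-1})$. Both $S$ and
$S^\top$ are bijections of $X_{N,0}$, and $A=SS^\top$. Hence
$\langle v,A^{-1}v\rangle=\|\omega\|^2$. On the other hand,
\[
\|\bar v\|_{H^{-1}}^2
=\frac1{3N}\sum_{i=1}^N\big(\omega_{i-1}^2+\omega_{i-1}\omega_i+\omega_i^2\big),
\]
which lies between $\frac13\|\omega\|^2$ and $\|\omega\|^2$.
\end{proof}

For the existence of $\zeta$ we use the basic theorem on gradient flows of
convex functionals.

\begin{theorem}[{\cite[Theorems~3.2 and~3.6]{Bre73}}]\label{t_brezis}
Let $\mathcal H$ be a Hilbert space, let $\Phi:\mathcal H\to(-\infty,\infty]$
be convex and lower semicontinuous, and let $\Phi(u_0)<\infty$. Then there is
$u\in H^1(0,T;\mathcal H)$ with $u(0)=u_0$ and
$-\dot u(t)\in\partial\Phi(u(t))$ for almost every~$t$. Moreover
$\Phi(u(t))\le\Phi(u_0)$ for all~$t$.
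\end{theorem}

\begin{lemma}\label{l_pde}
For $\zeta_0\in L^2(\T)$ of mean $m$, equation~\eqref{e_pde} has exactly one
weak solution, and $\sup_{t\le T}\|\zeta(t)\|_{L^2}<\infty$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l_pde}]
On $H^{-1}$, let $\Phi(u)=\int_\T\varphi(m+u)\,d\theta$ if $u\in L^2$, and
$\Phi(u)=\infty$ otherwise. By Proposition~\ref{p_free}, $\Phi$ is convex and
\[
\tfrac\delta4p^2-C\le\varphi(p)\le C(1+p^2).
\]
The sublevel sets of $\Phi$ are convex, closed and bounded in~$L^2$. They are
thus weakly compact in $L^2$, and so closed in~$H^{-1}$. Apply
Theorem~\ref{t_brezis} with $u_0=\zeta_0-m$ and put $\zeta=m+u$. The bound on
$\Phi(u(t))$ controls $\zeta(t)$ and $\varphi'(\zeta(t))$ in~$L^2$.
Differentiating $\Phi$ at $u(t)$ in the directions $\pm\xi$ turns
$-\dot u\in\partial\Phi(u)$ into~\eqref{e_weak}.

If $\tilde\zeta$ is another weak solution, then~\eqref{e_weak} with
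$\xi=\zeta-\tilde\zeta$ gives
\[
\frac d{dt}\,\frac12\|\zeta-\tilde\zeta\|_{H^{-1}}^2
=-\int_\T(\zeta-\tilde\zeta)\big(\varphi'(\zeta)-\varphi'(\tilde\zeta)\big)
\,d\theta\le0 .
\]
Hence $\tilde\zeta=\zeta$.
\end{proof}

\end{document}
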